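\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsmath}

\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\SH}{\mathfrak h}
\newcommand{\lev}{\mathrm{lev}}
\newcommand{\To}{\longrightarrow}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Rea}{Re}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title{Abelian threefolds with level structure and curves on Kummer surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
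We show that the moduli space of $(1,1,d)$-polarised abelian threefolds
with canonical level structure is uniruled for all $d\le 10$, and
unirational for $d=5$, $7$ and~$10$. The same holds for principally
polarised threefolds with a point of order~$d$, whose moduli space is
also uniruled for $d=12$. The threefolds are found as complements of
abelian surfaces in Prym varieties.
\end{abstract}
\maketitle

\section{Introduction}\label{sect:intro}

The moduli space $\cA^{\lev}_{1,d}$ of complex $(1,d)$-polarised abelian
surfaces with canonical level structure is well understood for
small~$d$. It is rational for $4\le d\le 10$: see M.~Gross and
S.~Popescu~\cite{GP} and the references there. In dimension~$3$ the
birational classification of Siegel modular varieties~\cite{HS} is far
less advanced. Without level structure, $\cA_{1,1,d}$ is unirational for
$d\le 4$ by work of V.~Kanev~\cite{K1,K2} (see also~\cite{BCV} for
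$d=2$). He obtains the general threefold as the complement of an
elliptic curve in a Jacobian. The space $\cA_3[d]$ of principally
polarised threefolds with a point of order~$d$ is dominated by
$\cA^{\lev}_{1,1,d}$. It is unirational for $d=2$ and $d=3$ by results of
P.~Katsylo and of I.~Bauer and F.~Catanese on curves of genus~$3$:
see~\cite{BC}. Curves with a point of higher order have been studied by
A.~Garbagnati and A.~Verra~\cite{GV} using symplectic automorphisms of K3
surfaces, whose order is at most~$8$.

Here we reach the orders $9$, $10$ and~$12$, and for $d\le 10$ we treat
the whole canonical level structure. We use curves of genus~$8$ on an
abelian surface~$A$ that are preserved by~$-1$. The Prym variety of such
a curve is isogenous to $A\times X$ for a threefold~$X$, and the kernel
of the polarisation of~$X$ is controlled by torsion points of~$A$. As in
the work of S.~Mori and S.~Mukai~\cite{MM}, rational curves in the moduli
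space then come from pencils on a K3 surface, in our case the Kummer
surface of~$A$.

In Section~\ref{sect:prelim} we compute the polarisation of~$X$
(Lemma~\ref{lem:kernel}). We also give a criterion for $X$ to have
general moduli (Proposition~\ref{prop:deform}), which can be checked on a
union of elliptic and hyperelliptic curves. It is a boundary version of
the infinitesimal method used for non-simple Jacobians by E.~Colombo and
G.P.~Pirola~\cite{CP}.

Section~\ref{sect:main} applies the criterion to five explicit
configurations. The main result, Theorem~\ref{thm:main}, says that
$\cA^{\lev}_{1,1,d}$ is uniruled for every $d\le 10$ and that $\cA_3[d]$
is uniruled for $d\le 10$ and $d=12$. Both spaces are unirational for
$d=5$, $7$ and~$10$; in the other cases we prove only uniruledness. A
sixth configuration shows that the moduli space of principally polarised
abelian fourfolds with a point of order~$3$ is unirational
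(Theorem~\ref{thm:fourfolds}).

\section{Preliminaries}\label{sect:prelim}

\subsection{Level structures}\label{subsect:level}
Our general reference is~\cite{BL}. If $(X,\theta)$ has type
$(1,\dots,1,d)$, the kernel $K(\theta)$ of the polarisation is isomorphic
to $(\ZZ/d)^2$. A \emph{canonical level structure} is a symplectic basis
$e_1,e_2$ of it. The quotient $X/\langle e_1\rangle$ is principally
polarised, and the image of $e_2$ in it is a point of order~$d$ that
depends only on~$e_1$. If $k\mid d$, then $X/\langle ke_1\rangle$ has
type $(1,\dots,1,k)$ and level structure $e_1,\frac dk e_2$. Thus there
are finite surjective maps
\begin{equation}\label{eq:maps}
\cA^{\lev}_{1,1,d}\To\cA_3[d],\qquad
\cA^{\lev}_{1,1,d}\To\cA^{\lev}_{1,1,k}\quad(k\mid d).
\end{equation}
Let $\cA'_{1,1,12}$ be the quotient of $\cA^{\lev}_{1,1,12}$ that
remembers only $e_1$ and $2e_2$. The same constructions give finite
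surjective maps
\begin{equation}\label{eq:maps12}
\cA'_{1,1,12}\To\cA_3[12],\qquad \cA'_{1,1,12}\To\cA^{\lev}_{1,1,6}.
\end{equation}

\subsection{Symmetric line bundles}\label{subsect:symm}
Let $A$ be an abelian surface and put $\Lambda=H_1(A,\ZZ)$. We identify
$A[2]$ with $\Lambda/2\Lambda$. Let $L$ be an ample line bundle with
Riemann form~$E$, put $d=L^2/2$, and let $\Lambda(L)$ be the dual lattice
of $\Lambda$ with respect to~$E$. The group $\Lambda/d\Lambda(L)$ has
order~$d^2$. If $L$ has type $(1,d)$, it is naturally the kernel of the
dual polarisation on~$\hat A$, so it is isomorphic to $(\ZZ/d)^2$.

We use the following facts from \cite[Sections~4.6 and~4.7]{BL}. The
symmetric bundles in the class of~$L$ correspond bijectively to the
quadratic forms $q\colon A[2]\to\FF_2$ with polar form $E\bmod 2$. A
non-zero even or odd section $\sigma$ satisfies
\[
\mult_a\sigma\equiv\mult_0\sigma+q(a)\pmod 2\qquad(a\in A[2]),
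\]
and $h^0_+-h^0_-=\frac14\sum_a(-1)^{q(a)}$. If $d$ is odd, ten of the
forms are even (they have ten zeros) and six are odd (they have six
zeros), and $A[2]$ permutes the sixteen bundles simply transitively. Each
bundle then has an eigenspace of dimension $(d+1)/2$, whose sections have
odd multiplicity at six points of $A[2]$, and one of dimension $(d-1)/2$,
whose sections have odd multiplicity at the other ten.

\subsection{Symmetric curves}\label{subsect:curves}

\begin{definition}\label{def:symcurve}
A \emph{symmetric curve} on $A$ is a smooth connected projective curve
$C$ with an involution $\iota$ and an immersion $f\colon C\to A$,
birational onto its image, such that
\begin{itemize}
\item[(i)] $f\circ\iota=-f$, and $f^{-1}(A[2])$ is the fixed locus of $\iota$;
\item[(ii)] the branches through any point of $A[2]$ have distinct tangents;
\item[(iii)] $f_*\colon H_1(C,\ZZ)\to\Lambda$ is surjective.
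\end{itemize}
\end{definition}

We put $L=\cO_A(f(C))$ and $d=L^2/2$, and write $m_a$ for the number of
branches through $a\in A[2]$. Let $H=H_1(C,\ZZ)$, let $H^-$ be its
anti-invariant part, and put
\[
R=(1-\iota)H\subset H^-,\qquad N=R\cap\ker f_*.
\]
Let $X=X(C)$ be the kernel of the map to $A$ from the quotient of $JC$ by
the image of $J(C/\iota)$. It is an abelian variety, and $1-\iota$
identifies its lattice with~$N$. Half of the intersection form is
integral on~$R$, so it defines a polarisation $\theta$ on~$X$.

For $u\in\Lambda(L)$ define $\mu(u)\in H^-$ by $\mu(u)\cdot y=E(u,f_*y)$
for all $y\in H$. The image $M$ of $\mu$ is Poincar\'e dual to
$f^*H^1(A,\ZZ)$. It is primitive by~(iii), and $M^\perp=\ker f_*$.
Writing the class of $f(C)$ in a symplectic basis of $\Lambda$ gives
\begin{equation}\label{eq:mu}
f_*\mu(u)=\pm du,\qquad\text{so}\qquad f_*M=d\Lambda(L).
\end{equation}

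For the rest of this subsection $C$ has genus~$8$ and $\iota$ has six
fixed points $p_1,\dots,p_6$. Then $C/\iota$ has genus~$3$ and
$\dim X=3$. Topologically, $C$ is obtained from a hyperelliptic surface
of genus~$2$ by attaching three pairs of handles that are exchanged
by~$\iota$. In the corresponding basis of $H$ one sees that half of the
intersection form is a perfect pairing $R\times H^-\to\ZZ$, and that
$H^-/R\cong(\ZZ/2)^4$. This group is generated by the classes $[ij]$ of
the cycles $c-\iota c$, where $c$ is any path from $p_i$ to~$p_j$. As
$f_*R=2\Lambda$, there is an induced map
\[
\bar f\colon H^-/R\To A[2],\qquad [ij]\mapsto f(p_j)-f(p_i).
\]
We denote its image by~$D$.

\begin{lemma}\label{lem:kernel}
With this notation:
\begin{itemize}
\item[(i)] $K(\theta)=H^-/(M+N)$.
\item[(ii)] $K(\theta)$ has order $d^2$, and there is a natural exact sequence
\[
0\To\ker\bar f\To K(\theta)\stackrel{f_*}{\To}\Lambda/d\Lambda(L)
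\To A[2]/D\To 0.
\]
\item[(iii)] In a family of symmetric curves on a fixed surface $A$, the
class of $x\in H^-$ in $K(\theta)$ is invariant under monodromy whenever
its class in $H^-/R$ is.
\end{itemize}
\end{lemma}
\begin{proof}
The sublattice $N\subset R$ is primitive, so the restriction map
$H^-=R^\vee\to N^\vee$ is surjective. Its kernel is $H^-\cap M_\QQ=M$,
and (i) follows because $K(\theta)=N^\vee/N$.

The map $H^-\to\Lambda\oplus H^-/R$, $x\mapsto(f_*x,\,x\bmod R)$, has
kernel~$N$. Its image consists of the pairs $(u,c)$ with
$u\bmod2\Lambda=\bar f(c)$. By~\eqref{eq:mu}, the first projection maps
$M$ isomorphically onto $d\Lambda(L)$, which gives the exact sequence.
Its outer terms have the same order, so $|K(\theta)|=d^2$. Finally, a
monodromy operator $T$ as in~(iii) satisfies $f_*T=f_*$. Hence
$Tx-x\in R$ implies $Tx-x\in N$.
\end{proof}

\subsubsection{The Kummer surface}
Let $S$ be the minimal resolution of $A/\pm1$, with exceptional curves
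$P_a$ for $a\in A[2]$. The curve $C/\iota$ maps birationally onto a curve
$\Gamma\subset S$, which meets $P_a$ transversally in $m_a$ points.
Pulling back to the blow-up of $A$ along $A[2]$ we find
$2\Gamma^2=2d-\sum m_a^2$. Since $S$ is a K3 surface,
\begin{equation}\label{eq:pa}
\dim|\Gamma|=p_a(\Gamma)=1+\frac d2-\frac14\sum_a m_a^2.
\end{equation}

\subsection{Deformations}\label{subsect:deform}
We shall produce symmetric curves by smoothing reducible ones.

\begin{definition}\label{def:config}
A \emph{configuration} on an abelian surface $A_0$ consists of distinct
smooth connected curves $B_1,\dots,B_n\subset A_0$ and a set of
\emph{gluings} $(a;i,j)$, with $i<j$ and $a\in A_0[2]\cap B_i\cap B_j$,
such that
\begin{itemize}
\item[(i)] each $B_i$ is preserved by $-1$, with rational quotient;
\item[(ii)] the $B_i$ are pairwise transversal at points of $A_0[2]$, and
there is at most one gluing at each such point;
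\item[(iii)] the groups $H_1(B_i,\ZZ)$ generate $H_1(A_0,\ZZ)$;
\item[(iv)] the nodal curve $C_0$ obtained from $\coprod B_i$ by making
the gluings is connected and has no separating node.
\end{itemize}
\end{definition}

The curve $C_0$ is stable. It has an involution $\iota$ and an unramified
map $f_0\colon C_0\to A_0$. Let $p$ be the sum of the genera $g_i$ of
the~$B_i$, and let $\gamma$ be the first Betti number of the dual graph.
We put $L=\cO(\sum B_i)$ and write $m_a$ for the number of unglued
branches through $a\in A_0[2]$.

Put $U=\bigoplus H^0(\omega_{B_i})$ and let $V\subset U$ be the image of
$H^0(\Omega^1_{A_0})$. Let $W$ be the orthogonal complement of $V$ for
the Hodge metric, and $\rho\colon U\to V$ the projection along~$W$. An
element $Q\in\Sym^2U$ has components $Q_{ii}\in\Sym^2H^0(\omega_{B_i})$
and $Q_{ij}\in H^0(\omega_{B_i})\otimes H^0(\omega_{B_j})$ for $i<j$. Let
$I$ be the space of those $Q$ such that every $Q_{ii}$ maps to zero in
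$H^0(\omega_{B_i}^2)$, and $Q_{ij}(a,a)=0$ for every gluing $(a;i,j)$. We
call the configuration \emph{regular} if
\[
\Sym^2\rho\colon I\To\Sym^2V\quad\text{is injective.}
\]

\begin{proposition}\label{prop:deform}
A regular configuration with $p\ge3$ gives a family of symmetric curves
$f_z\colon C_z\to A_z$ of genus $p+\gamma$, over a complex manifold $Z$
of dimension $\gamma+3$, with the following properties.
\begin{itemize}
\item[(i)] There are identifications $H_1(A_z,\ZZ)=H_1(A_0,\ZZ)$ that
preserve the class of~$L$ and the numbers~$m_a$.
\item[(ii)] The period map $Z\to\SH_{p-2}$ of $X(C_z)$ to the Siegel
upper half-space is a submersion.
\item[(iii)] Every small deformation of $C_z$ as a symmetric curve is
induced from~$Z$.
\end{itemize}
\end{proposition}
\begin{proof}
Let $\Delta$ be the base of the universal deformation of $(C_0,\iota)$.
At each node $\iota$ acts by $(x,y)\mapsto(-x,-y)$, so it extends to the
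smoothing $xy=t$. Thus $\Delta$ is smooth, with $2g_i-1$ coordinates for
each $B_i$ and one coordinate $t_e$ for each node~$e$. There are
$n-1+\gamma$ nodes, so $\dim\Delta=2p+\gamma-1$.

The involution acts trivially on the vanishing cycles and on the homology
of the dual graph. Therefore the anti-invariant rational homology of
every fibre is identified with $\bigoplus H_1(B_i,\QQ)$, and its period
matrix is a holomorphic map $\tau\colon\Delta\to\SH_p$. The cotangent
space of $\SH_p$ at $\tau(0)$ is $\Sym^2U$. In the directions that
preserve all the nodes, the codifferential of $\tau$ is given by the
multiplication maps of the~$B_i$. For $e=(a;i,j)$, the derivative
$\partial\tau/\partial t_e$ at $0$ is a non-zero multiple of the
functional $Q\mapsto Q_{ij}(a,a)$. This is the first-order variational
formula for period matrices: see~\cite[Chapter~III]{F} and~\cite{Y}, or
\cite{HN} for several nodes. So the kernel of the codifferential is~$I$.

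The map $f_0$ splits the anti-invariant homology as $M_\QQ\oplus N_\QQ$.
In an adapted symplectic basis we write
\[
\tau=\begin{pmatrix}\tau_A&\tau'\\ {}^t\tau'&\tau_X\end{pmatrix},
\qquad \tau_A\in\SH_2,\quad \tau_X\in\SH_{p-2},\quad \tau'(0)=0.
\]
The differentials of the entries of $\tau'$ and $\tau_X$ span
$W\cdot U=\ker\Sym^2\rho$. By regularity this space meets $I$ trivially.
Hence $(\tau',\tau_X)$ is a submersion at~$0$. After shrinking~$\Delta$,
the locus $\bar Z=\{\tau'=0\}$ is smooth of dimension
$2p+\gamma-1-2(p-2)=\gamma+3$, and $\tau_X$ is a submersion on it.

Next we show that no $t_e$ vanishes identically on~$\bar Z$. The normal
bundle of $f_0$ is $\omega_{C_0}$, equivariantly, because $-1$ preserves
the $2$-form on~$A_0$. The invariant sections of $\omega_{C_0}$
correspond by their residues to the cycles of the dual graph. As $e$ is
not separating, one of them has non-zero residue at~$e$. It defines an
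equivariant first-order deformation of $f_0$, with $A_0$ fixed, that
smooths~$e$. The forms in $V$ extend to this deformation with constant
periods, so it is tangent to~$\bar Z$. Thus the set $Z\subset\bar Z$ of
smooth curves is open and dense.

For $z\in\bar Z$ the space $M_\QQ$ is a Hodge substructure, and gives a
complex structure $A_z$ on the real torus underlying~$A_0$. Integration
defines maps $f_z\colon C_z\to A_z$ that deform~$f_0$. The sum
$f_z+f_z\circ\iota$ is constant on $C_z$ and vanishes for $z=0$, so after
a small translation we may assume that it is zero.

As $f_0$ is unramified, the map between the total spaces is locally an
embedding. So for small $z\in Z$ the map $f_z$ is an immersion, and it is
birational onto its image because $f_0$ is. Every point of
$f_0^{-1}(A_0[2])$ is fixed by~$\iota$, and has an invariant
neighbourhood on which all the $f_z$ are injective. It follows that only
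fixed points of $C_z$ map to $A_z[2]$. There are no fixed points on
$xy=t\neq0$, so the fixed points of $C_z$ come from the unglued branches,
and their tangents remain distinct. Surjectivity of $f_{z*}$ follows from
Definition~\ref{def:config}(iii). This proves (i) and~(ii). Part~(iii)
follows from openness of versality, since $\tau'$ stays zero when the map
to an abelian surface deforms with the curve.
\end{proof}

\section{Genus eight curves and moduli of threefolds}\label{sect:main}

We now take $p=5$ and $\gamma=3$. Then $\dim Z=6$, so the period map
$Z\to\SH_3$ is a local isomorphism.

\subsection{Five configurations}\label{subsect:configs}

\begin{proposition}\label{prop:configs}
There are regular configurations with $p=5$, $\gamma=3$ and the following
invariants.
\[
\begin{array}{c|c|c|c}
d&\text{type of }L&\text{non-zero }m_a&p_a(\Gamma)\\ \hline
7&(1,7)&1,1,1,1,1,1&3\\
8&(1,8)&2,1,1,1,1&3\\
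9&(1,9)&1,1,1,1,1,1&4\\
10&(1,10)&3,1,1,1&3\\
12&(2,6)&2,2,2&4
\end{array}
\]
For $d=8$ the group $D$ has order~$8$. For $d=10$ the triple point is the
origin. For $d=12$ the double points are $0$, $a_2$ and $a_3$, where
$E_0(a_2,a_3)$ is odd for the form $E_0=\frac12E$.
\end{proposition}
\begin{proof}
The last column refers to the smoothings and follows from~\eqref{eq:pa}.

Suppose that $B_i$ is elliptic, with differential $\omega_i$. Then
$\rho(\omega_i)$ spans the orthogonal complement in $V$ of the line of
forms vanishing on~$B_i$. So non-parallel elliptic curves give
non-proportional vectors. On a square of an elliptic curve we write
$\rho_s$ for the vector, up to scalar, given by a curve of slope~$s$. If
all the $B_i$ are elliptic, $I$ is spanned by the products
$\omega_i\omega_j$ over the unglued pairs $i<j$.

\smallskip
\emph{The cases $d=8$, $9$ and $12$.}
Let $\zeta$ be a primitive cube root of unity and
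$A_0=\CC^2/\ZZ[\zeta]^2$, so that $A_0[2]=\FF_4^2$. Let
$F_\infty,F_0,F_1,F_\zeta,F_{\zeta^2}$ be the elliptic subgroups with
directions
\[
(0,1),\quad(1,0),\quad(1,1),\quad(1,-\zeta),\quad(1,-\zeta^2).
\]
The curves with directions $u$ and $v$ have intersection number
$|\det(u,v)|^2$. For distinct curves in the list this is~$1$, except that
$F_\zeta\cdot F_{\zeta^2}=3$. The translates of $F_s$ by $A_0[2]$
correspond to the lines of slope $s$ in $\FF_4^2$, and we name them by
the equations of those lines. In each case we take five lines and make
seven gluings. The conditions of Definition~\ref{def:config} are checked
by inspection.

For $d=8$ take
\[
x=0,\quad x=1,\quad y=0,\quad y=1,\quad y=x+\zeta.
\]
They meet in eight distinct points, and we glue at all of these except
the origin. The unglued pairs give $\rho_\infty^2$, $\rho_0^2$ and
$\rho_0\rho_\infty$, which are independent. There are two unglued
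branches at the origin and one at each of $(0,\zeta^2)$, $(\zeta^2,0)$,
$(1,\zeta)$ and $(\zeta,1)$. These points generate a group of order~$8$.
As $L\cdot F_0=3$, the class $L$ is primitive.

For $d=9$ take
\[
x=1,\quad x=\zeta,\quad y=0,\quad y=x,\quad y=\zeta x.
\]
Glue each of the first two lines to each of the last three, and glue
$y=0$ to $y=x$ at the origin. The unglued pairs give $\rho_\infty^2$,
$\rho_\zeta\rho_0$ and $\rho_\zeta\rho_1$, which are independent. The six
unglued branches lie over distinct points. As $L\cdot F_0=4$, the class
$L$ is primitive.

For $d=12$ take
\[
x=0\qquad\text{and}\qquad y=sx+s^2\quad(s\in\FF_4).
\]
These lines meet in pairs at the ten distinct points $(0,s^2)$ and
$(s+t,st)$, $s\ne t$. We glue at all of them except $0$,
$a_2=(0,\zeta^2)$ and $a_3=(\zeta,0)$, which are the vertices of the
triangle with slopes $\infty$, $0$ and~$\zeta$. The products
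$\rho_\infty\rho_0$, $\rho_\infty\rho_\zeta$ and $\rho_0\rho_\zeta$ are
independent. The identity
\[
|\zeta x+y|^2+|\zeta^2x+y|^2=|x|^2+|y|^2+|x-y|^2
\]
shows that $L\equiv2(F_\infty+F_0+F_1)$, which has type $(2,6)$. Let $e$
be the non-zero alternating $\FF_2$-bilinear form on $\FF_4$. Modulo~$2$,
\[
E_0\big((x,y),(x',y')\big)=e(x,x')+e(y,y')+e(x+y,x'+y')=e(x,y')+e(y,x').
\]
Hence $E_0(a_2,a_3)=e(\zeta^2,\zeta)=1$.

\smallskip
\emph{The case $d=10$.}
Let $A_0=\CC^2/\ZZ[\sqrt{-2}]^2$ and $\beta=-1+\sqrt{-2}$. The Hermitian
form
\[
h(x,y)=2|x|^2+2|y|^2+2\Rea(\beta x\bar y)
\]
is positive of determinant~$1$. It defines a principal polarisation, with
Riemann form $\Ima h/\sqrt2$. Since $\ZZ[\sqrt{-2}]$ is a principal ideal
domain, the lattice of every elliptic subgroup is generated by a single
vector~$u$, and the degree of the subgroup is the even number $h(u)$. So
the theta divisors are smooth curves of genus~$2$. The subgroups
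$F_\infty,F_0,F_1$ with directions $(0,1)$, $(1,0)$, $(1,1)$ all have
degree~$2$. The three planes $F_s[2]$ are therefore Lagrangian, and they
are pairwise complementary.

Four quadratic forms vanish on a given one of these planes, and they are
even. Exactly one form vanishes on a given two. The form vanishing on
$F_0[2]$ and $F_\infty[2]$ takes the value $\Ima\beta/\sqrt2=1$ at
$(1,1)$, so none vanishes on all three. This accounts for $12-3=9$ of the
ten even forms. Let $q$ be the remaining one, and let $\Theta$ be the
symmetric theta divisor through the six points where $q=1$. On each
$F_s[2]$ the form $q$ is linear and non-zero. So $\Theta$ meets $F_s$ in
two $2$-torsion points, transversally because $\Theta\cdot F_s=2$.

Take $F_\infty$, $F_0$, $F_1$ and $\Theta$, glued at these six points.
Then $d=1+6+3=10$. There are three unglued branches at the origin and one
more on each~$F_s$. No non-zero differential on $\Theta$ vanishes at two
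Weierstrass points, and multiplication is injective on
$\Sym^2H^0(\omega_\Theta)$. So $I$ is spanned by the three products of
differentials on distinct~$F_s$. Their images $\rho_\infty\rho_0$,
$\rho_\infty\rho_1$ and $\rho_0\rho_1$ are independent.

\smallskip
\emph{The case $d=7$.}
Every even lattice of signature $(1,1)$ is the N\'eron--Severi lattice of
an abelian surface. Choose $A_0$ whose lattice has a basis $L_1,F$, with
$L_1$ ample, $L_1^2=6$, $L_1\cdot F=4$ and $F^2=0$. Then $F$ is the class
of an elliptic subgroup. In a decomposition of $L_1$ into two non-zero
effective classes, one of them would be $kF$ with $k>0$. But
$(L_1-kF)^2<0$, so every curve in the class $L_1$ is integral.

Take $L_1$ symmetric with even form~$q$. Let $B_1$ be the divisor of its
odd section, which is the $(1,3)$ theta divisor of P.~Bor\'owka and
G.K.~Sankaran~\cite{BS}. It has arithmetic genus~$4$ and odd multiplicity
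at the ten zeros of~$q$. The involution thus has at least ten fixed
points on the normalisation, and by the Hurwitz formula $B_1$ is smooth
with rational quotient. The plane $F[2]$ is Lagrangian, so $q$ is
constant on one of its cosets and has two zeros on each of the other
three. As $q$ has ten zeros, the constant is~$0$. Let $B_2$ be the
translate of $F$ containing that coset. It meets $B_1$ transversally in
four points, and we glue at all of them. Then $d=7$, and six unglued
branches remain on~$B_1$. Definition~\ref{def:config}(iii) holds because
$B_1$ is ample.

No non-zero differential on $B_1$ vanishes at four Weierstrass points.
Hence $I$ is the kernel of multiplication on $\Sym^2U_1$, where
$U_1=H^0(\omega_{B_1})=H^0(\PP^1,\cO(3))$. The kernel $W_1$ of $\rho$ on
$U_1$ consists of the forms pulled back under $B_1\to JB_1/\hat A_0$.
This map is an embedding~\cite[Theorem~3.1]{BS}. Indeed, the complement
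of $\hat A_0$ in $JB_1$ also has type $(1,3)$, so the direct image of
$B_1$ is a primitive class of arithmetic genus~$4$. Therefore $W_1$ is
spanned by two coprime binary cubics. Multiplication then maps the
$7$-dimensional space $W_1\cdot U_1$ isomorphically onto
$H^0(\PP^1,\cO(6))$, which proves regularity.
\end{proof}

From now on $Z_d$ denotes the family obtained by applying
Proposition~\ref{prop:deform} to the configuration with invariant~$d$.

\subsection{The polarisation of $X$}\label{subsect:type}
For $d=12$ we number the fixed points so that $p_3,p_4$ lie over $a_2$
and $p_5,p_6$ lie over~$a_3$.

\begin{lemma}\label{lem:type}
For a curve in $Z_d$, the polarisation $\theta$ has type $(1,1,d)$. If
$d=12$ and $x\in H^-$ has class $[35]$, then $3x$ has order~$4$ in
$K(\theta)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:kernel}(ii) it is enough to find an element of
order~$d$ in $K(\theta)$. This is automatic for the squarefree values $7$
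and~$10$. For $d=9$ the exact sequence gives $K(\theta)\cong(\ZZ/9)^2$.
For $d=8$ it shows that $K(\theta)$ maps onto a subgroup of index~$2$ in
$(\ZZ/8)^2$, and any such subgroup has an element of order~$8$.

Let $d=12$. Then $\frac12f_*x\in\Lambda(L)$, and by~\eqref{eq:mu} there
is $m=\pm\mu(\frac12f_*x)\in M$ with $f_*m=6f_*x$. If $y\in H^-$ has
class $[13]$, then
\[
m\cdot y=\pm E_0(f_*x,f_*y)\equiv E_0(a_2+a_3,a_2)\equiv1\pmod2,
\]
so $m\notin R$. Thus $6x-m$ lies in $\ker f_*$ but not in~$R$, and its
class is a non-zero element of $\ker\bar f\subset K(\theta)$. So $6x$ has
order~$2$ and $3x$ has order~$4$. As $|K(\theta)|=144$, there is an
element of order~$12$.
\end{proof}

\subsection{Pencils}\label{subsect:pencils}

\begin{proposition}\label{prop:uniruled}
The spaces $\cA^{\lev}_{1,1,8}$, $\cA^{\lev}_{1,1,9}$ and
$\cA'_{1,1,12}$ are uniruled.
\end{proposition}
\begin{proof}
Let $f\colon C\to A$ belong to $Z_d$, and let $\Gamma\subset S$ be the
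corresponding curve on the Kummer surface. It has geometric genus~$3$.
For $d=8$ it is smooth and $\dim|\Gamma|=3$. For $d=9$ and $d=12$ we have
$\dim|\Gamma|=4$, and $\Gamma$ has a single singular point~$\nu$, a node
or an ordinary cusp, which lies on none of the~$P_a$. The curves in
$|\Gamma|$ that are singular at $\nu$ form a linear system of dimension
at least $4-3=1$.

Consider a pencil containing $\Gamma$, whose members are singular at
$\nu$ if $d\ne8$. After blowing up $\nu$ in those cases, the members in a
Zariski neighbourhood $T$ of $\Gamma$ are smooth of genus~$3$ and
transversal to the~$P_a$. Their preimages form an algebraic family of
symmetric curves $C_t$, $t\in T$, on the fixed surface~$A$.

The moduli point of $X(C_t)$ is not constant. Otherwise, by
Proposition~\ref{prop:deform}(iii) and the local injectivity of
$Z_d\to\SH_3$, the pair $(C_t,\iota)$ would be constant near~$C$. But
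$f_t$ is determined by $f_{t*}$ and the image of one fixed point, so the
members of the pencil would coincide.

It remains to choose the pencil so that the level structure is
preserved. For $d=9$ the six fixed points lie over distinct points of
$A[2]$, so for any pencil the monodromy fixes each of them. For $d=8$ the
same holds if the pencil has a base point at one of the two points of
$\Gamma\cap P_0$. In both cases the monodromy on $K(\theta)$ is trivial
by Lemma~\ref{lem:kernel}(iii).

Now let $d=12$, and let $\sigma$ be an equation of $f(C)$. All the $m_a$
are even, so $\sigma$ is an even section of $L_0^2$ for any symmetric
bundle $L_0$ with Riemann form~$E_0$. The plane
$\langle a_2,a_3\rangle\subset A[2]$ is non-degenerate for~$E_0$. Choose
$L_0$ so that its quadratic form vanishes at $a_2$ and $a_3$ and is
anisotropic on the orthogonal plane. This form is odd. Hence the odd
sections of $L_0$ form a space of dimension~$2$, and they all vanish at
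$0$, $a_2$ and~$a_3$. Let $s\ne0$ be an odd section vanishing at one of
the two points over~$\nu$, and therefore at both. We use the pencil
\[
\sigma+ts^2=0,
\]
which descends to a pencil in $|\Gamma|$ of curves singular at~$\nu$.

Its tangent cone at $a_i$ is $q_i+t\ell_i^2=0$, where $q_i$ is a
non-degenerate binary quadratic form and $\ell_i$ is linear. Since
$\ell_i^2$ is degenerate, the discriminant has the form $c_i+c_i't$ with
$c_i\ne0$. The points $p_3$ and $p_5$ become single-valued on the curve
\[
y_2^2=c_2+c_2't,\qquad y_3^2=c_3+c_3't,
\]
and every component of this curve is rational. Replace $T$ by its
preimage in one component. By Lemmas~\ref{lem:kernel}(iii)
and~\ref{lem:type}, the monodromy now fixes an element of order~$4$ of
$K(\theta)\cong(\ZZ/12)^2$. It also fixes $2K(\theta)$ pointwise, because
$2H^-\subset R$. So it fixes $e_1$ and $2e_2$ for a suitable symplectic
basis.

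In each case we have found a rational curve through every point of a
non-empty Euclidean open subset of the moduli space. The rational curves
on a projective model form countably many families, so one of those
families is dominant.
\end{proof}

\subsection{Varying the surface}\label{subsect:unirational}
We use the rationality of $\cA^{\lev}_{1,7}$ and $\cA^{\lev}_{1,10}$,
proved in~\cite{MS} and~\cite{GP} respectively.

\begin{proposition}\label{prop:unirational}
The spaces $\cA^{\lev}_{1,1,7}$ and $\cA^{\lev}_{1,1,10}$ are
unirational.
\end{proposition}
\begin{proof}
Let $d=7$ or $10$, and let $k$ be the function field of
$\cA^{\lev}_{1,d}$. The general surface with level structure has no
non-trivial automorphism, so there is a universal surface over~$k$. Let
$A$ be its dual. Then $A$ has type $(1,d)$, and the monodromy on
$\Lambda/d\Lambda(L)$ is trivial.

By~\eqref{eq:pa}, the curves of $Z_d$ on a fixed surface depend on at
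most three parameters. As $\dim Z_d=6$, the surfaces $A_z$ fill an open
subset of their moduli space. So it suffices to find a $k$-rational
variety that dominates the family of symmetric curves of the given kind
on~$A$, up to translation, and over which $K(\theta)$ has trivial
monodromy. The resulting map to $\cA^{\lev}_{1,1,d}$ is then dominant by
Proposition~\ref{prop:deform}(ii).

For $d=7$, take the disjoint union of the linear systems of the sixteen
symmetric polarising bundles, and divide by translation by $A[2]$. The
quotient is a Severi--Brauer variety of dimension~$6$ over~$k$. The two
eigenspaces define twisted linear subvarieties of dimensions $3$ and~$2$.
Their common Brauer class is killed by both $4$ and~$3$, so it is
trivial, and the first subvariety is $\PP^3_k$. It contains our curves,
because they have odd multiplicity at six points. Translations do not
change $(X,\theta)$ and act trivially on~$\Lambda$. So the family of
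threefolds descends to an open subset of $\PP^3_k$, together with the
isomorphism $K(\theta)\cong\Lambda/7\Lambda(L)$ of
Lemma~\ref{lem:kernel}(ii).

For $d=10$, our curves have odd multiplicity at exactly four points of
$A[2]$, including the origin. The form $E\bmod2$ has rank~$2$, and only
one of its quadratic forms has four zeros, namely the one whose zero set
is the radical. So $D$ is the radical, and the bundle $L$ is defined
over~$k$. Let $\Sigma$ be the space of odd sections of $L$ with
multiplicity at least~$3$ at the origin. It has dimension~$4$
by~\eqref{eq:pa}. Taking the cubic term gives a linear map
$\Sigma\to\Sym^3T_0^*A$. Its kernel has dimension at most~$1$: all curves
in $|L|$ are integral, since $A$ has geometric Picard number~$1$, and two
distinct ones cannot both have multiplicity at least~$5$ at the origin,
since $L^2=20$.

It follows that two general tangent directions impose independent
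conditions on the tangent cone. Let $Y\subset\PP(\Sigma)\times\PP(T_0A)^2$
be the component of the incidence variety that dominates $\PP(T_0A)^2$.
It is birationally the projectivisation of a vector bundle of rank~$2$,
so it is a $k$-rational threefold. The cubic term is non-zero at its
general point, so $Y\to\PP(\Sigma)$ is generically finite and hence
dominant. Over $Y$ the monodromy fixes each of the three points
$p_1,p_2,p_3$ above the origin. By Lemma~\ref{lem:kernel}(ii), the
$2$-part of $K(\theta)$ is $\ker\bar f=\{0,[12],[13],[23]\}$, and its
$5$-part is that of $\Lambda/10\Lambda(L)$. The monodromy is trivial on
both.
\end{proof}

We can now collect the results.

\begin{theorem}\label{thm:main}
The moduli space $\cA^{\lev}_{1,1,d}$ is uniruled for every $d\le10$. The
moduli space $\cA_3[d]$ is uniruled for every $d\le10$ and for $d=12$. In
particular, these spaces have Kodaira dimension $-\infty$. For $d=5$, $7$
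and $10$ both spaces are unirational.
\end{theorem}
\begin{proof}
Uniruledness and unirationality pass to images under finite surjective
maps. Apply~\eqref{eq:maps} and~\eqref{eq:maps12} to the spaces in
Propositions~\ref{prop:uniruled} and~\ref{prop:unirational}.
\end{proof}

\begin{remark}\label{rem:curves}
For $d\ge3$, the moduli space of pairs $(C,\eta)$, with $C$ of genus~$3$
and $\eta\in JC$ of order~$d$, has degree~$2$ over $\cA_3[d]$, because
$(C,\eta)$ and $(C,-\eta)$ have the same image. Theorem~\ref{thm:main}
makes no assertion about that double cover.
\end{remark}

\subsection{Fourfolds}\label{subsect:fourfolds}
Curves that miss $A[2]$ give a result in the next dimension.

\begin{theorem}\label{thm:fourfolds}
The moduli space $\cA_4[3]$ of principally polarised abelian fourfolds
with a point of order~$3$ is unirational.
\end{theorem}
\begin{proof}
On $\CC^2/\ZZ[\zeta]^2$ take the six elliptic curves given by the lines
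\[
x=0,\quad x=1,\quad y=0,\quad y=1,\quad y=x+\zeta,\quad y=x+\zeta^2.
\]
They meet in pairs at twelve distinct points, and we glue at all of them.
Then $p=6$ and $\gamma=7$, all the $m_a$ vanish, and $L$ has type
$(2,6)$. The unglued pairs give $\rho_\infty^2$, $\rho_0^2$ and
$\rho_1^2$, so the configuration is regular.
Proposition~\ref{prop:deform} gives a $10$-dimensional family of curves
of genus~$13$ whose fourfolds $X$ fill an open subset of~$\SH_4$. Each
curve is the divisor of an even section of $L_0^2$, where $L_0$ is
symmetric of type $(1,3)$. These divisors form a $\PP^7$ that does not
depend on the choice of~$L_0$. In particular, the surfaces $A_z$ fill an
open subset of their moduli space.

The involution has no fixed points, so $R=H^-$ and half of the
intersection form is unimodular on it. The proof of
Lemma~\ref{lem:kernel}(i) applies and gives
\[
K(\theta)=H^-/(M+N)\cong2\Lambda/12\Lambda(L)\cong\Lambda/3\Lambda(L_0).
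\]
So $\theta$ has type $(1,1,1,3)$.

The moduli space of principally polarised surfaces $J$ with full
level~$3$ structure is fine, and it is rational, being birational to the
Burkhardt quartic~\cite{HS}. Let $u_1,v_1,u_2,v_2$ be a symplectic basis
of $H_1(J,\ZZ)$ lifting the level structure, and put
$A=J/\langle u_1/3\rangle$. Three times the Riemann form of $J$ has type
$(1,3)$ on~$A$, and every $(1,3)$-polarised surface arises in this way.
We have $3\Lambda(L_0)=\langle u_1,3v_1,u_2,v_2\rangle$, so $v_1$ gives a
non-zero element of $\Lambda/3\Lambda(L_0)$ that is invariant under
monodromy. The even divisors form a projectivised vector bundle over this
rational base. By Section~\ref{subsect:level}, its total space has a
rational map to $\cA_4[3]$, and the first paragraph shows that this map
is dominant.
\end{proof}

Several problems remain. We do not know whether $\cA_3[9]$ and
$\cA_3[12]$ are unirational: our parameter spaces involve the position of
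a singular point on the Kummer surface, and so dominate a universal
Kummer surface. For $\cA^{\lev}_{1,1,12}$ the proof of
Proposition~\ref{prop:uniruled} needs a third square root, and gives only
a covering family of curves of genus at most~$1$. For $d=11$ the curve
$\Gamma$ would have two singular points in a linear system of
dimension~$5$, and no pencil is expected.

It would also be interesting to know the degrees of the maps constructed
here. This amounts to counting symmetric curves of genus~$8$ on a general
polarised abelian threefold.

\end{document}
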